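\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\w}{\mathbf{w}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The low temperature phase transition of logistic autoregressive models with infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary processes whose conditional mean given the past is
$\tanh(\beta\sum_k\theta_kX_{n-k})$, with positive, nonincreasing and summable
coefficients. We show that the decay of $\theta_k$ separating uniqueness from
nonuniqueness for large $\beta$ is $1/(k\log^2k)$, up to a power of $\log\log k$.
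In particular, power law coefficients give uniqueness at low temperature whatever
the exponent, and for $\theta_k\propto 1/(k\log^\gamma(k+1))$ uniqueness holds at
low temperature if and only if $\gamma\ge2$. In the uniqueness regime we also
bound the depth of a perfect simulation algorithm.
\end{abstract}

\noindent\textbf{keywords:} Chains with complete connections, Phase transition,
Influences, Perfect simulation.

\section{Introduction and main definitions}

Let $G=\{-1,+1\}$, and call a sequence $\w=(w_{-1},w_{-2},\ldots)$ of elements of
$G$ a \emph{past}. A transition kernel $p$ assigns to each past a probability
$p(\cdot|\w)$ on $G$. The past at time $n$ of a process
$\mathbf X=\{X_n,n\in\mathbb Z\}$ is $W_n=(X_{n-1},X_{n-2},\ldots)$.
Background on processes defined by such kernels can be found in \cite{CFF,FM}.

\begin{definition}
The process $\mathbf X$, or its law, is \emph{compatible} with $p$ when
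$P(X_n=g|W_n)=p(g|W_n)$ a.s., for all $n\in\mathbb Z$ and $g\in G$.
\emph{Uniqueness} means that there is exactly one compatible law, stationarity
not being assumed.
\end{definition}

Our subject is the logistic autoregressive kernel
\begin{equation}\label{kernel}
p_\beta(g|\w)=\frac12+\frac g2\tanh\big(\beta H(\w)\big),\qquad
H(\w)=\sum_{k=1}^\infty\theta_kw_{-k},
\end{equation}
where $\beta>0$ is the inverse temperature. Throughout the paper
\[
\theta_1\ge\theta_2\ge\cdots>0,\qquad \sum_{k=1}^\infty\theta_k=1,
\]
and we write
\[
r(n)=\sum_{k>n}\theta_k,\qquad \kappa(n)=\min_{1\le k\le n}k\theta_k .
\]

Perfect simulation of binary autoregressions goes back to \cite{CFF}. If
$\tanh(\beta H)$ is replaced by $H$ one gets the linear kernels of De Santis and
Piccioni \cite{DP13}, for which the uniqueness problem was completely solved in
\cite{DP15}. That solution rests on the fact that each symbol is copied, up to a
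sign, from one earlier site. The kernel \eqref{kernel}, known as the logit model
and as the one-sided long-range Ising model \cite{GT,GGT}, has no such
representation, and much less is known about it. Uniqueness holds for small
$\beta$ by Dobrushin's condition \cite{FM}. The stationary compatible law is
unique when $\sum_nr(n)^2<\infty$ \cite{JO}, or when
$\limsup_n\beta\sqrt n\,r(n)$ is small enough \cite{BCJO}. For general positive
kernels the exponent $1/2$ in these results cannot be lowered \cite{BHS}. In the
other direction, after the example of Bramson and Kalikow \cite{BK}, Hulse
\cite{H06} obtained nonuniqueness for logit models with specially constructed
coefficients.

For large $\beta$ these results say nothing about the most natural coefficients,
such as $\theta_k\propto k^{-\alpha}$ with $1<\alpha\le3/2$. One could expect a
phase transition there, since the Ising ferromagnet with couplings $k^{-\alpha}$
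has one for all $1<\alpha\le2$, both on the line \cite{Dy,FS} and on the half-line
\cite{JOP}. We show that the threshold for \eqref{kernel} lies beyond all power
laws. First comes the condition for nonuniqueness.

\begin{theorem}\label{many}
Suppose that
\begin{equation}\label{series}
\sum_{n=2}^\infty\frac1{n\,\kappa(n)\log^3n}<\infty .
\end{equation}
Then uniqueness fails for $p_\beta$ for all sufficiently large $\beta$. More
precisely, there are two stationary compatible processes with means $m_\beta$ and
$-m_\beta$, where $m_\beta\to1$ as $\beta\to\infty$.
\end{theorem}

The second theorem is almost a converse.

\begin{theorem}\label{one}
Suppose that one of the following holds:
\begin{itemize}
\item[i)] $\lim_n r(n)\log n=0$;
\item[ii)] $\theta_1>1/2$ and $\limsup_n r(n)\log n\le2/5$.
\end{itemize}
Then uniqueness holds for $p_\beta$ for all sufficiently large $\beta$.
\end{theorem}

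To compare the two statements, write $\theta_k=u_k/(k\log^2k)$ for $k\geq 2$.
Theorem~\ref{one} applies if $u_k\to0$, and Theorem~\ref{many} applies if
eventually $u_k\ge(\log\log k)^{1+\eps}$ for some $\eps>0$. Condition ii) reaches
inside the remaining window, far enough to classify two standard families
completely at low temperature.

\begin{corollary}\label{families}
In each of the following cases let $\beta$ be sufficiently large, depending on the
exponent.
\begin{itemize}
\item[a)] If $\theta_k\propto k^{-\alpha}$, with any $\alpha>1$, uniqueness holds.
\item[b)] If $\theta_k\propto1/(k\log^\gamma(k+1))$, with $\gamma>1$, uniqueness
holds if and only if $\gamma\ge2$.
\end{itemize}
\end{corollary}

In \cite{GGT} it is asked whether an attractive binary autoregression with
$\sum_nr(n)^q<\infty$ for some $q$ can have a phase transition. By
Theorem~\ref{one}, this cannot be achieved by fixing nonincreasing coefficients in
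\eqref{kernel} and sending the temperature to zero. As far as we know, the earlier
examples of nonuniqueness for positive continuous kernels were all designed scale
by scale, whereas part b) provides one with explicit, regularly varying
coefficients.

The quantity $r(n)\log n$ has a simple heuristic meaning. For large $\beta$ the
process keeps its prevailing sign for a time $n\approx e^{c\beta}$. The symbols
older than that multiply the rate of sign changes by a factor whose logarithm is
of order $\beta r(n)$, that is, of order $r(n)\log n$.

Section 2 contains the proof of Theorem~\ref{many}, and Section 3 those of
Theorem~\ref{one} and Corollary~\ref{families}. The only outside result used in
these proofs is the Bonami--Beckner inequality. Section 4 deals with simulation
and with the questions that remain open.

\section{Response coefficients and nonuniqueness}

We begin with a construction used in the whole paper. Assume $\beta\ge1$ and put
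\[
\sigma(x)=\frac1{1+e^{2\beta x}},\qquad \rho=-\sigma'=2\beta\sigma(1-\sigma),
\qquad s(x)=-\frac{\rho'(x)}{\rho(x)}=2\beta\tanh(\beta x).
\]
Then $p_\beta(g|\w)=\sigma(-gH(\w))$, the function $\rho\le\beta/2$ is an even
probability density, and $(\log\sigma)'=-2\beta(1-\sigma)$. Let
$\{\xi_n,n\in\mathbb Z\}$ be i.i.d.\ with density $\rho$. With $\sign(0)=+1$, the
recursion
\begin{equation}\label{rec}
X_n=\sign\big(H(W_n)+\xi_n\big)
\end{equation}
samples from $p_\beta$. Its output is nondecreasing in the initial past and in the
noise. We write $P_\w$ and $E_\w$ when it is started at time $0$ from $W_0=\w$.

If \eqref{rec} is started at time $-n$ from the past identically equal to $+1$,
the output decreases as $n\to\infty$ to a process $\mathbf X^+$, the maximal
process of \cite{H91}. By right continuity of the sign, $\mathbf X^+$ solves
\eqref{rec} on $\mathbb Z$. It is stationary and $X^+_n$ is a function of
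$\{\xi_i,i\le n\}$, so it is compatible. By symmetry $-\mathbf X^+$ is compatible
too. We set $m_\beta=EX_0^+\ge0$.

Given $\eps\in(0,1)$ and an integer $K\ge2$ with $4r(K)\le\eps$, define
\[
\CC^\pm=\{\w:w_{-1}=\cdots=w_{-K}=\pm1\},\qquad \eta=e^{-(2-\eps)\beta}.
\]
The pasts in $\CC^+\cup\CC^-$ will be called \emph{calm}. On $\CC^\pm$ we have
$\pm H\ge1-2r(K)$, hence $\sigma(|H|)\le\eta$. Thus after a calm past the last
symbol is repeated, except with probability at most $\eta$.

\begin{lemma}\label{calm}
From any past, the next $K$ symbols are equal with probability at least $2^{-K}$.
Consequently $T=\min\{n\ge1:W_n\text{ is calm}\}$ satisfies $E_\w T\le K2^K$, and
\[
P_\w(W_n\text{ is not calm})\le(1-2^{-K})^{\lfloor n/K\rfloor}+K2^K\eta .
\]
\end{lemma}

\begin{proof}
Appending the symbol $g$ to $\w$ changes $H$ by
$\sum_k(\theta_k-\theta_{k+1})(g-w_{-k})$, so it does not decrease $gH$. If
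$gH(\w)\ge0$, each of $K$ successive symbols $g$ has therefore conditional
probability at least $1/2$. This proves the first two claims. If $W_n$ is not
calm, either there is no calm time in $[0,n]$, or there is a last one $i<n$. In
the latter case $X_i\ne X_{i-1}$, and the probability for a given $i$ is at most
$\eta(1-2^{-K})^{\lfloor(n-i-1)/K\rfloor}$. It remains to sum over $i$.
\end{proof}

In the rest of this section $\mathbf X=\mathbf X^+$, except under $P_\w$, and $C,c$
are positive absolute constants. The \emph{response coefficients} are
\[
R(n)=E[X_n\,s(\xi_0)],\qquad n\ge0 .
\]
Let $\mathcal P_n$ be the event that site $0$ is pivotal for site $n$: forcing
$X_0$ to be $+1$ or $-1$, and then continuing with \eqref{rec}, gives different
values at $n$. Neither $\mathcal P_n$ nor $W_0$ depends on $\xi_0$. Since
$\int_{-x}^\infty s\rho=\rho(x)$ and $\int_{\mathbb R} s\rho=0$, integration over
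$\xi_0$ yields
\begin{equation}\label{piv}
R(n)=2E\big[\rho(H(W_0))\one_{\mathcal P_n}\big]\ge0 .
\end{equation}

We will bound the variance $1-m_\beta^2$ of $X_0$ in terms of the $R(n)$, and then
estimate these coefficients, first one by one and then through their partial
sums. The first step is Talagrand's influence inequality \cite{Tal}, applied to
the binary digits of the noise as in \cite{BKKKL}.

\begin{lemma}\label{tal}
If $R(n)\le1/2$ for all $n$, then
\[
1-m_\beta^2\le C\sum_{n=0}^\infty\frac{R(n)}{\log(1/R(n))}.
\]
\end{lemma}

\begin{proof}
Let $f$ be a $G$-valued function of countably many independent fair bits, and let
$I_i\le1/2$ be the probability that flipping bit $i$ changes $f$. Talagrand's
inequality reads
\begin{equation}\label{talineq}
\operatorname{Var}f\le C\sum_i\frac{I_i}{\log(1/I_i)} .
\end{equation}
We recall its proof, to make clear that infinitely many bits are allowed. The
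Bonami--Beckner inequality \cite[Chapter 9]{OD} for Fourier--Walsh coefficients,
$\sum_S2^{-|S|}\hat u(S)^2\le\|u\|_{3/2}^2$, extends to countable products by
martingale convergence. Taking for $u$ half the difference between $f$ and its
flip at $i$, we get $\sum_{S\ni i}2^{-|S|}\hat f(S)^2\le I_i^{4/3}$, while
$\sum_{S\ni i}\hat f(S)^2=I_i$. Splitting at $|S|=\frac16\log_2(1/I_i)$ gives
\[
\sum_{S\ni i}\frac{\hat f(S)^2}{|S|}\le I_i^{7/6}+\frac{6I_i}{\log_2(1/I_i)},
\]
and \eqref{talineq} follows by summing over $i$.

The variables $U_n=\sigma(-\xi_n)$ are uniform on $(0,1)$, and $X_n=-1$ exactly
when $U_n<\sigma(H(W_n))$. Put $q=\sigma(|H(W_n)|)$, so that $q\ge e^{-3\beta}$ and
$\beta q\le\rho(H(W_n))$. Given all the other noise variables, flipping the $i$-th
binary digit of $U_n$ changes $X_n$ with probability at most $2\min(2^{-i},q)$.
Each of these bounds is at most $2\rho(H(W_n))$, and their sum over $i$ is at most
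$2q(\log_2(1/q)+2)\le C\rho(H(W_n))$. By \eqref{piv} and stationarity, the
influences on $X_0$ of the digits of $U_{-n}$ are therefore each at most $R(n)$,
with sum at most $CR(n)$. Now apply \eqref{talineq} to $f=X_0$.
\end{proof}

To bound a single coefficient we use the fact that an extra symbol can be inserted
in the trajectory at a bounded cost in likelihood.

\begin{lemma}\label{insert}
For every past $\w$ and every $n\ge0$,
\[
|E_\w X_{n+1}-E_\w X_n|\le e^{8\beta}(n+1)^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $0\le j\le l$ let $W_l^{j,g}$ be the past $W_l$ with the symbol $g$ inserted
between $X_{j-1}$ and $X_j$. With $d=l-j+1$,
\[
|H(W_l^{j,g})-H(W_l)|
=\Big|\theta_dg-\sum_{k\ge d}(\theta_k-\theta_{k+1})X_{l-k}\Big|\le2\theta_d .
\]
Set $Z_{j,i}=1$ for $i<j$, and for $i\ge j$
\[
Z_{j,i}=\sum_{g\in G}p_\beta(g|W_j)\prod_{l=j}^i
\frac{p_\beta(X_l|W_l^{j,g})}{p_\beta(X_l|W_l)} .
\]
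This is a $P_\w$-martingale in $i$. The logarithm of the $l$-th ratio is bounded in
absolute value by $4\beta\theta_{l-j+1}$, so for $i\ge j$
\[
|Z_{j,i}-Z_{j,i-1}|\le e^{4\beta}(e^{4\beta\theta_{i-j+1}}-1)
\le e^{8\beta}\theta_{i-j+1}.
\]
Hence $\bar Z_i=\frac1{n+1}\sum_{j=0}^nZ_{j,i}$ is a martingale with
$\bar Z_{-1}=1$ and increments bounded by $e^{8\beta}/(n+1)$. In particular
$E_\w(\bar Z_n-1)^2\le e^{16\beta}/(n+1)$.

For $j\le n$, delete $X_j$ from $(X_0,\ldots,X_{n+1})$. The law of the resulting
string has density $Z_{j,n}$ with respect to that of $(X_0,\ldots,X_n)$, and its
last entry is $X_{n+1}$. Averaging over $j$ we get
$E_\w X_{n+1}=E_\w[X_n\bar Z_n]$, and the Cauchy--Schwarz inequality concludes the
proof.
\end{proof}

\begin{lemma}\label{small}
If $\beta$ is large enough, then $R(n)\le e^{-\beta}$ for all $n\ge0$ and
$R(n)\le n^{-1/40}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
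Take $\eps=1/2$ and a corresponding $K$. By stationarity and Lemma~\ref{calm},
$W_0$ fails to be calm with probability at most $K2^K\eta$. On calm pasts
$\rho(H)\le2\beta\eta$. So \eqref{piv} gives
$R(n)\le\beta(4+K2^K)e^{-3\beta/2}\le e^{-\beta}$ for large $\beta$. This also
proves the second bound for $n\le e^{40\beta}$.

For $n\ge1$, formula \eqref{piv} can be written as
\[
R(n)=E\big[\rho(H(W_0))\,(E_{(+1,W_0)}X_{n-1}-E_{(-1,W_0)}X_{n-1})\big].
\]
By Lemma~\ref{insert}, $|R(k+1)-R(k)|\le\beta e^{8\beta}n^{-1/2}$ for $k\ge n$.
Thus $R(k)\ge R(n)/2$ for at least $R(n)\sqrt n/(2\beta e^{8\beta})$ values of $k$.
On the other hand $R(k)=E[X_0s(\xi_{-k})]$, and the $s(\xi_{-k})$ are orthogonal
with norm at most $2\beta$, so $\sum_kR(k)^2\le4\beta^2$ by Bessel's inequality.
It follows that $R(n)^3\le32\beta^3e^{8\beta}n^{-1/2}$. For large $\beta$ and
$n\ge e^{40\beta}$ this is at most $n^{-1/4}$.
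\end{proof}

The central estimate concerns the partial sums of the $R(n)$, that is, the
susceptibility over a finite time. Its role resembles that of the infrared bound
in \cite{FSS}, although the proof is unrelated.

\begin{proposition}\label{susc}
There is an absolute constant $t_*$ such that, for $\beta\ge1$ and every integer
$t\ge\max(\beta,t_*)$,
\[
\sum_{0\le n\le t/2}R(n)\le\frac{96}{\kappa(t^{23})\log t}.
\]
\end{proposition}

If the sum were larger, the long memory would feed the response back into the
process and amplify it. A perturbation too small to be detected statistically
would then have a visible effect. (Bounds of this statistical kind are familiar
from \cite{New}.) The amplification is expressed by a deterministic lemma.

\begin{lemma}\label{growth}
Let $M,B,\nu$ be positive integers with $2\nu M<B$. Let
$\chi_0,\ldots,\chi_{B-1}\ge0$ have arithmetic mean $\mu>0$ and maximum at most
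$M\mu$. If $u,v>0$ and
\[
\phi_b\ge u+v\sum_{0\le a<b}\frac{\chi_a\phi_a}{M+b-a},\qquad 0\le b<B,
\]
then
\[
\max_b\phi_b\ge u\Big(\frac{v\mu}3\log\frac B{2\nu M}\Big)^\nu .
\]
\end{lemma}

\begin{proof}
Divide $[0,1)$ into consecutive half-open intervals of lengths
$\chi_b/(B\mu)\le M/B$. Let $b(x)$ be the index of the interval containing $x$, and
put $\psi(x)=\phi_{b(x)}\ge u$. For $M/B\le y\le x$ we have $b(x-y)<b(x)$, hence
\[
\psi(x)\ge vB\mu\int_{M/B}^x\frac{\psi(x-y)}{M+b(x)-b(x-y)}\,dy .
\]
Start from $x_0\in[1/2,1)$ and iterate $\nu$ times, keeping only the steps
$x_i=x_{i-1}-y_i$ with $y_i\in Q=[M/B,1/(2\nu)]$. This gives
\[
\psi(x_0)\ge u(vB\mu)^\nu\int_{Q^\nu}\frac{dy_1\cdots dy_\nu}{z_1\cdots z_\nu},
\qquad z_i=M+b(x_{i-1})-b(x_i).
\]
Fix $y_1,\ldots,y_\nu$ and average over $x_0\in[1/2,1)$. The points $x_{i-1}$ and
$x_i$ range over two intervals which differ by a shift $y_i$, and $0\le b(\cdot)\le B$.
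So the average of $z_i$ is at most $M+2By_i\le3By_i$. By Jensen's inequality the
average of $1/(z_1\cdots z_\nu)$ is at least $\prod_i(3By_i)^{-1}$. Integrating
over $Q^\nu$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{susc}]
Write $\xi+\delta$ for a vector of noise variables with $\delta$ added to each
coordinate. For a bounded measurable function $f$ of $N$ coordinates,
differentiation of the density gives
\begin{equation}\label{shift}
\frac d{d\delta}Ef(\xi+\delta)=E\Big[f(\xi+\delta)\sum_js(\xi_j)\Big]
\le2\beta\sqrt N\,\|f\|_\infty .
\end{equation}
Let $F_\w(\xi_0,\ldots,\xi_{t-1})$ be the average of the first $t$ symbols produced
by \eqref{rec} from $\w$, and let $\chi(\w)$ be the derivative of
$EF_\w(\xi+\delta)$ at $\delta=0$. By monotonicity and \eqref{shift} we have
$0\le\chi\le2t^{3/2}$ and
\[
\bar\chi:=E\chi(W_0)=\sum_{0\le n<t}\Big(1-\frac nt\Big)R(n)
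\ge\frac12\sum_{0\le n\le t/2}R(n).
\]
With $\kappa=\kappa(t^{23})\le1$, we must prove $\kappa\bar\chi\log t\le48$. Since
$\kappa\log t\le\sum_{k\le t}\theta_k\le1$, we may assume $\bar\chi\ge1$.

Put $\delta_0=1/(4\beta t)$. For $0\le\delta\le\delta_0$ the law of $\xi+\delta$ on
$\mathbb R^t$ has density at least $e^{-2\beta t\delta}\ge1/2$ with respect to that
of $\xi$. Apply this to the nonnegative function
$F_\w(\cdot+\delta')-F_\w(\cdot)$ and let $\delta'\downarrow0$: the derivative of
$EF_\w(\xi+\delta)$ is at least $\chi(\w)/2$ on $[0,\delta_0]$. Therefore
\begin{equation}\label{linear}
EF_\w(\xi+\delta)-EF_\w(\xi)\ge\tfrac12\chi(\w)\min(\delta,\delta_0),
\qquad\delta\ge0 .
\end{equation}

Now set
\[
M=t^{20},\qquad B=t^{22},\qquad h=t^{-19}.
\]
Let $\mathbf Y\ge\mathbf X$ coincide with $\mathbf X$ at negative times and follow
\eqref{rec} with noise $\xi_n+h$ from time $0$ on. For $0\le b<B$ consider the block
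$\mathcal I_b=[bt,(b+1)t)$, the $\sigma$-algebra $\mathcal F_b$ generated by
$\{\xi_n,n<bt\}$, and the variables
\[
\chi_b=\chi(W_{bt}),\qquad d_b=\frac1t\sum_{n\in\mathcal I_b}(Y_n-X_n),\qquad
\phi_b=h+\kappa\sum_{0\le a<b}\frac{d_a}{M+b-a}.
\]
Note that $0\le d_b\le2$, and that $\chi_b$ and $\phi_b$ are
$\mathcal F_b$-measurable. If $n\in\mathcal I_b$ and $i\in\mathcal I_a$ with $a<b$,
then $n-i\le t^{23}$, so
$\theta_{n-i}\ge\kappa/(n-i)\ge\kappa/((M+b-a)t)$. Hence on $\mathcal I_b$ the
process $\mathbf Y$ dominates the output of \eqref{rec} started from $W_{bt}$ with
noise $\xi+\phi_b$. By \eqref{linear},
\begin{equation}\label{drift}
E[d_b|\mathcal F_b]\ge\tfrac12\chi_b\min(\phi_b,\delta_0).
\end{equation}
We estimate the probabilities of three events.

First, fix $b$ and put $e_a=\kappa d_a/(M+b-a)\in[0,2/M]$ for $a<b$. Since
$e^{-x}\le1-x/2$ on $[0,1]$, successive conditioning shows that
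\[
E\exp\Big\{\frac M2\sum_{a<b}\Big(\frac12E[e_a|\mathcal F_a]-e_a\Big)\Big\}\le1 .
\]
The sum thus exceeds $h/2$ with probability at most $e^{-Mh/4}=e^{-t/4}$. Using
\eqref{drift}, outside an event of probability at most $t^{22}e^{-t/4}$ we have
\begin{equation}\label{feedback}
\phi_b\ge\frac h2+\frac\kappa4\sum_{0\le a<b}
\frac{\chi_a\min(\phi_a,\delta_0)}{M+b-a}\qquad\text{for all }0\le b<B .
\end{equation}

Second, apply \eqref{shift} conditionally on $W_0$, with $N=Bt$ and $f$ the sum of
the $B$ block averages. This gives
$E\sum_bd_b\le2\beta hB\sqrt{Bt}=2\beta t^{29/2}$. Since
$\max_b\phi_b\le h+M^{-1}\sum_bd_b$, Markov's inequality yields
\[
P(\max_b\phi_b>\delta_0)\le4\beta t\cdot3\beta t^{-11/2}\le12\,t^{-5/2}.
\]

Third, $\mu=B^{-1}\sum_b\chi_b$ has expectation $\bar\chi\ge1$ and is at most
$2t^{3/2}$. Hence $P(\mu\ge\bar\chi/2)\ge t^{-3/2}/4$.

If $t_*$ is large, there is therefore a realization in which \eqref{feedback}
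holds, $\max_b\phi_b\le\delta_0\le1$ and $\mu\ge\bar\chi/2$. In it
$\max_b\chi_b\le2t^{3/2}\le M\mu$. Lemma~\ref{growth} applies with
$\nu=\lfloor t/2\rfloor$, for which $B/(2\nu M)\ge t$, and gives
\[
1\ge\frac h2\Big(\frac{\kappa\bar\chi\log t}{24}\Big)^{\nu}.
\]
So $\kappa\bar\chi\log t\le24(2t^{19})^{1/\nu}\le48$, again for $t_*$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $\beta$ be large, let $t_j=2^{2^j}$, and let $j_0$ be the least $j$ with
$2^j\ge\beta$. Group the indices $n$ as follows: group $j_0$ is $[0,t_{j_0}/2]$,
and group $j>j_0$ is $(t_{j-1}/2,t_j/2]$. By Lemma~\ref{small},
$\log(1/R(n))\ge c2^j$ on group $j$. Since $t_j\ge\max(\beta,t_*)$ and
$t_j^{23}\le t_{j+5}$, Lemma~\ref{tal} and Proposition~\ref{susc} give
\[
1-m_\beta^2\le C\sum_{j\ge j_0}\frac1{4^j\kappa(t_{j+5})}
\le C\sum_{n\ge e^\beta}\frac1{n\,\kappa(n)\log^3n}.
\]
The second inequality holds because $\kappa$ is nonincreasing and the sum of
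$1/(n\log^3n)$ over $t_{j+5}\le n<t_{j+6}$ is at least $c4^{-j}$. By
\eqref{series} the right-hand side tends to $0$ as $\beta\to\infty$, so
$\mathbf X^+$ and $-\mathbf X^+$ have the required properties.
\end{proof}

\section{Sign reversals and uniqueness}

From now on $\mathbf X\ge\mathbf X'$ are the solutions of \eqref{rec}, with the
same noise, started at time $0$ from the constant pasts $+1$ and $-1$. Their pasts
at time $n$ are $W_n$ and $W'_n$. Put
\[
D_n=\one\{X_n\ne X_n'\},\qquad\Delta(n)=ED_n,
\]
so that $D_n=1$ for $n<0$. For $n\ge0$, $\Delta(n)$ is also the probability that
the two extreme runs started at time $-n$ disagree at time $0$. It is therefore
nonincreasing. We prove a quantitative form of Theorem~\ref{one}.

\begin{theorem}\label{rate}
Assume i) or ii) of Theorem~\ref{one}. For every sufficiently large $\beta$ there
is a finite constant $C_\beta$ such that, for all $n\ge0$,
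\[
2\rho(1)\,r(n)\le\Delta(n)\le\frac{C_\beta}{n+1}\sum_{k=0}^nr(k).
\]
\end{theorem}

Let $\ell\ge1$ be the number of integers $j\ge0$ with $r(j)>1/2$. Under ii) we have
$\ell=1$. In the definition of calm pasts we now take $\eps=1/100$ and $K\ge2$ with
$4\ell r(K)\le\eps$. In this section $\beta$ is large, and the constants $C$, as
well as the terms $O(\cdot)$ and $o(1)$ as $\beta\to\infty$, are uniform in
everything except the coefficients $\theta_k$.

We say that a \emph{reversal} starts at time $n$ if $W_n$ is calm and the next calm
past has the opposite sign. Let $\pi(\w)$ be the $P_\w$-probability that a reversal
starts at time $0$, and put $\pi^\pm=\pi\one_{\CC^\pm}$, so that
$\pi=\pi^++\pi^-$. The proof rests on the fact that reversals in the two directions
alternate, and so have the same frequency. We need to know how $\pi$ depends on the
past. Define
\[
\lambda=\prod_{j=0}^{K-1}\sigma(2r(j)-1),\qquad
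S(\w)=\sum_k\theta_k\one\{w_{-k}\ne w_{-1}\}.
\]

\begin{lemma}\label{rev}
There is $A=A(\beta)$, bounded as $\beta\to\infty$ and tending to $1$ under ii),
such that for calm $\w$
\begin{equation}\label{size}
\lambda\le\pi(\w)\le A\lambda e^{4\ell\beta S(\w)}\le A\lambda e^{\eps\beta},
\end{equation}
and for $\w'\le\w$ in $\CC^+$
\begin{equation}\label{lip}
\pi(\w')-\pi(\w)\le2A\beta\,\big(H(\w)-H(\w')\big)\,\pi(\w').
\end{equation}
\end{lemma}

\begin{proof}
By symmetry let $\w\in\CC^+$. The numbers
$S_j=\sum_k\theta_{k+j}\one\{w_{-k}=-1\}$ are nonincreasing in $j$, and
$S_0=S(\w)\le r(K)$. The \emph{direct} reversal $X_0=\cdots=X_{K-1}=-1$ has
probability
\[
\pi_0(\w)=\prod_{j=0}^{K-1}\sigma(2r(j)-1-2S_j)\ge\lambda .
\]
Compare its factors with those of $\lambda$. For $j<\ell$ the ratio is at most
$e^{4\beta S(\w)}$. For $j\ge\ell$ it is at most $1/\sigma(2r(\ell)-1)\le2$, and
this bound tends to $1$ under ii). Hence $\pi_0$ satisfies \eqref{size} with a
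constant of the required kind.

Let $\mathcal R$ be the event that a reversal starts at time $0$. On $\mathcal R$
the string $X_0,\ldots,X_{T-1}$ contains at least $K$ minus signs. The first is at
time $0$, and consecutive ones are at distance at most $K$. Its initial part, up to
the $K$-th minus sign, is thus one of at most $K^{K-1}$ strings of length at most
$K^2$. In such a string the $(j+1)$-th minus sign is drawn at a time $i\ge j$, when
\[
H(W_i)\ge1-2(\theta_1+\cdots+\theta_j)-2S_i\ge2r(j)-1-2S_j .
\]
So each of these strings has probability at most $\pi_0(\w)$. By Lemma~\ref{calm},
\begin{equation}\label{length}
\pi(\w)\le E_\w[T\one_{\mathcal R}]\le K^{K-1}(K^2+K2^K)\,\pi_0(\w).
\end{equation}

Under ii) we can say more. After any past the last symbol is repeated with
probability at least $1-\zeta$, where $\zeta=\sigma(2\theta_1-1)\to0$. In
particular $\pi_0(\w)\ge\sigma(H(\w))(1-\zeta)^K$. A reversal which is not direct
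begins with $j$ minus signs and a plus sign, for some $1\le j<K$. Hence
\begin{equation}\label{indirect}
E_\w[T;\ \mathcal R,\text{ not direct}]
\le\sigma(H(\w))K\zeta\,(K+K2^K)=o(1)\,\pi_0(\w).
\end{equation}
This proves \eqref{size} in both cases.

For \eqref{lip}, observe that the strings $x=(x_0,\ldots,x_{T-1})$ forming a
reversal are the same for $\w$ and $\w'$. Let $H_i$ and $H_i'$ be the values of $H$
at time $i$ along $x$ from these two pasts. Since the coefficients are
nonincreasing, $0\le H_i-H'_i\le H(\w)-H(\w')$. A plus sign at time $i$ is at least
as likely from $\w$ as from $\w'$. For a minus sign the ratio of the probabilities
is
\[
\sigma(H_i)/\sigma(H_i')\ge\exp\{-2\beta(H_i-H_i')(1-\sigma(H_i))\}.
\]
Multiplying over $i$ and using $1-e^{-z}\le z$, we obtain
\[
\pi(\w')-\pi(\w)\le2\beta\big(H(\w)-H(\w')\big)
\sum_xP_{\w'}(x)\sum_{i:\,x_i=-1}\big(1-\sigma(H_i)\big).
\]
The inner sum is at most the length of $x$, so \eqref{length} gives \eqref{lip}
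with a bounded $A$. Under ii) the inner sum for the direct reversal is at most
$1+K\zeta$, and \eqref{indirect} allows us to take $A=1+o(1)$.
\end{proof}

By \eqref{lip}, the total effect of one disagreement on later reversals is governed
by
\[
V(\w)=\sum_{n=0}^\infty\theta_{n+1}E_\w\pi^+(W_n)\le A\lambda e^{\eps\beta}.
\]
The next lemma is the only place where the decay of $r(n)$ assumed in i) and ii)
is used.

\begin{lemma}\label{contract}
The quantity $\omega_\beta=4A\beta\lambda^{-1}\sup_{\w\in\CC^-}V(\w)$ satisfies
$\limsup_{\beta\to\infty}\omega_\beta<1$.
\end{lemma}

\begin{proof}
Fix $\w\in\CC^-$ and put
\[
L=\lceil e^{(2-5\eps)\beta}\rceil,\qquad L'=\lceil e^{(2-3\eps)\beta}\rceil,
\qquad\bar\theta_k=\min(\theta_k,\theta_{L'}).
\]
For $n<L'$ we have $P_\w(W_n\in\CC^+)\le L'\eta\le2e^{-2\eps\beta}$. By
\eqref{size}, replacing $\theta_{n+1}$ with $\bar\theta_{n+1}$ in $V(\w)$ causes an
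error $O(\lambda e^{-\eps\beta})$. Reversals alternate, the first one starts from
$\CC^-$, and $\bar\theta$ is nonincreasing. Pairing each reversal from $\CC^+$ with
the preceding one, we get
\[
V(\w)\le\frac12\sum_{n=0}^\infty\bar\theta_{n+1}E_\w\pi(W_n)
+O(\lambda e^{-\eps\beta}).
\]
Since $\bar\theta_k\le1/L'$, the terms with $n<2L$ contribute
$O(\lambda e^{-\eps\beta})$. Let $n\ge2L$. By Lemma~\ref{calm}, outside an event of
probability $O(L\eta)=O(e^{-4\eps\beta})$, the past $W_{n-L}$ is calm and its last
symbol is repeated $L$ times. In that case $S(W_n)\le r(L)$. So \eqref{size} yields
\[
V(\w)\le\tfrac12A\lambda\,r(L)\,e^{4\ell\beta r(L)}+O(\lambda e^{-\eps\beta}),
\]
and therefore
\[
\omega_\beta\le A^2ye^{2\ell y}+o(1),\qquad
y=2\beta r(L)\le\frac{2}{2-5\eps}\,r(L)\log L .
\]
Under i), $y\to0$ and $A$ is bounded. Under ii), $\ell=1$, $A\to1$ and
$\limsup y<0.42$, while $0.42\,e^{0.84}<1$.
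\end{proof}

To use this bound we must show that, at most times of disagreement, $W_n\in\CC^+$
and $W_n'\in\CC^-$. Let $J=\lceil\beta^2\rceil\ge K$, and let $\UU_n$ be the event
that $D_{n-J},\ldots,D_{n-1}$ are not all equal. Then
\begin{equation}\label{opposite}
\{D_{n-1}=1\}\setminus\UU_n\subset\{W_n\in\CC^+,\ W_n'\in\CC^-\}.
\end{equation}
For $N\ge1$ set
\[
\Sigma_N=\sum_{n=0}^{N-1}\Delta(n),\qquad
\Lambda_N=\sum_{n=0}^{N-1}r(n)\ge1,\qquad
\Gamma_N=\sum_{n=0}^{N}P(\UU_n).
\]

\begin{lemma}\label{mixed}
For large $\beta$ and all $N\ge1$,
$\Gamma_N\le C\beta^3(\eta\Sigma_N+\Lambda_N)$.
\end{lemma}

\begin{proof}
We first bound the probability of an entrance $\UU_n^c\cap\UU_{n+1}$, conditionally
on the noise before time $n$. If $D_{n-J}=\cdots=D_{n-1}=1$, the two pasts are calm
with opposite signs, and the probability is at most $2\eta$. If these variables are
all $0$, the probability is
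\[
\sigma(H(W_n'))-\sigma(H(W_n))
\le4\beta\big(\eta+\one\{W_n\text{ is not calm}\}\big)\sum_{k>J}\theta_kD_{n-k}.
\]
Indeed, if $W_n$ is calm then $W_n'$ is calm with the same sign, and
$\rho\le2\beta\eta$ between the two values of $H$. For $J<k\le n$,
Lemma~\ref{calm} shows that, given the noise up to time $n-k$, the past $W_n$ fails
to be calm with probability at most $C\eta$. The terms with $k>n$ add up to at most
$8\beta r(n)$. Summing over $n$,
\[
\sum_{n=0}^{N-1}P(\UU_n^c\cap\UU_{n+1})\le C\beta(\eta\Sigma_N+\Lambda_N).
\]

Next we bound the duration of a visit. Given the noise before any time $n$, with
probability at least $4^{-K}$ both $W_{n+K}$ and $W'_{n+2K}$ are calm. Outside a
further event of probability at most $2(K+J)\eta=o(1)$, both processes then repeat
their last symbol until time $n+2K+J$, and $\UU_{n+2K+J}$ fails. Thus after each
entrance the events $\UU_n$ keep occurring for a time with conditional mean at most
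$C\beta^2$. As $\UU_0$ does not occur, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The lower bound holds because $H(W_n)-H(W_n')\ge2r(n)$ and $\rho\ge\rho(1)$ on
$[-1,1]$.

For the upper bound, the alternation of reversals gives
$\sum_{n=0}^{N-1}E[\pi^+(W_n)-\pi^-(W_n)]\le1$. Since $-\mathbf X'$ has the law of
$\mathbf X$, this means that
\begin{equation}\label{flux}
\sum_{n=0}^{N-1}E\big[\pi^+(W_n)-\pi^+(W_n')\big]\le1 .
\end{equation}
On the other hand
\begin{equation}\label{pointwise}
\pi^+(W_n)-\pi^+(W_n')\ge\lambda(D_{n-1}-\one_{\UU_n})
-4A\beta\,\pi^+(W_n')\sum_{k=1}^\infty\theta_kD_{n-k}.
\end{equation}
In fact, if $W_n'\in\CC^+$, then $W_n\in\CC^+$ and $D_{n-1}=0$, and
\eqref{pointwise} follows from \eqref{lip}. Otherwise $\pi^+(W'_n)=0$, and it
follows from \eqref{size} and \eqref{opposite}.

We take expectations in \eqref{pointwise} and sum over $0\le n<N$. The first term
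on the right gives at least $\lambda(\Sigma_N-\Gamma_N)$. In the second we use
\eqref{size} when $k>n$, and otherwise we condition on the noise up to time
$i=n-k$. With the help of \eqref{opposite},
\begin{align*}
\sum_{n=0}^{N-1}\sum_{k=1}^\infty\theta_kE[D_{n-k}\pi^+(W_n')]
&\le A\lambda e^{\eps\beta}\Lambda_N+\sum_{i=0}^{N-1}E[D_iV(W'_{i+1})]\\
&\le A\lambda e^{\eps\beta}(\Lambda_N+\Gamma_N)+\Sigma_N\sup_{\CC^-}V .
\end{align*}
Combining this with \eqref{flux} and dividing by $\lambda$,
\[
(1-\omega_\beta)\Sigma_N\le\lambda^{-1}+\Gamma_N
+4A^2\beta e^{\eps\beta}(\Lambda_N+\Gamma_N).
\]
By Lemma~\ref{mixed} we arrive at
\[
\big(1-\omega_\beta-C\beta^4e^{\eps\beta}\eta\big)\Sigma_N
\le\big(\lambda^{-1}+C\beta^4e^{\eps\beta}\big)\Lambda_N .
\]
By Lemma~\ref{contract} the coefficient on the left, which does not depend on $N$,
is positive for large $\beta$. Hence
$N\Delta(N-1)\le\Sigma_N\le C_\beta\Lambda_N$.
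\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Theorem~\ref{rate}, $\Delta(n)\to0$. Given its past at time $-n$, a compatible
process has the law of the output of \eqref{rec} from that past, which lies between
the two extreme runs started at $-n$. So the marginals of two compatible laws on a
finite set $I$ are at total variation distance at most
$\sum_{i\in I}\Delta(n+i)$, for all large $n$. Letting $n\to\infty$ shows that they
coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
Condition i) holds in case a), and in case b) when $\gamma>2$. For $\gamma<2$,
$\kappa(n)$ is proportional to $\log^{-\gamma}(n+1)$, so \eqref{series} holds. For
$\gamma=2$ write $\theta_k=a_k/Z$, with $a_k=1/(k\log^2(k+1))$. Then
$r(n)\log n\to1/Z$, and $Z>a_1+a_2+a_3>5/2$. Moreover
\[
Z-a_1\le a_2+\int_2^\infty\frac{dx}{x\log^2x}<1.86<2.08<a_1 .
\]
Thus $\theta_1>1/2$, and ii) holds.
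\end{proof}

\section{Perfect simulation and conclusions}

Gallo and Takahashi \cite{GT} proved that, for attractive continuous kernels,
uniqueness makes coupling from the past \cite{PW} feasible. For \eqref{kernel} the
monotone algorithm takes the following form.

\medskip
\noindent{\em Algorithm for sampling $(X_0,\ldots,X_l)$}
\begin{itemize}
\item[1.] Set $n=1$.
\item[2.] Draw from $\rho$ those among $\xi_{-n},\ldots,\xi_l$ which have not been
drawn yet.
\item[3.] For $i=-n,\ldots,l$ and for both signs compute
\[
x_i^\pm=\sign\Big(\sum_{k=1}^{i+n}\theta_kx^\pm_{i-k}\pm r(i+n)+\xi_i\Big).
\]
\item[4.] If $x_i^+\ne x_i^-$ for some $0\le i\le l$, double $n$ and return to 2.
\item[5.] Output $(x_0^+,\ldots,x_l^+)$.
\end{itemize}

In every round $x_i^-\le X_i^+\le x_i^+$, so the output is an exact sample. The
round of depth $n$ fails with probability between $\Delta(n)$ and
$(l+1)\Delta(n)$. Under the assumptions of Theorem~\ref{rate} the algorithm
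therefore stops a.s. For $\theta_k\propto k^{-\alpha}$, with $1<\alpha<2$ and
$\beta$ large, the failure probability has the exact order $n^{1-\alpha}$.

In the regime of Theorem~\ref{many}, by contrast, no stationary compatible process
is a finitary coding of an i.i.d.\ sequence. Indeed, for a positive continuous
kernel such a process would be the only stationary compatible one
\cite[Theorems 3 and 4]{GT}. For the family in Corollary~\ref{families} b), the
exponent $\gamma=2$ is thus also the exact threshold for coupling from the past at
low temperature.

Two questions are not settled here. The first concerns intermediate temperatures.
We know of no monotonicity of $m_\beta$ in $\beta$, so for
$\theta_k\propto k^{-\alpha}$ with $1<\alpha\le3/2$ our results confine a possible
failure of uniqueness to a bounded interval of $\beta$, without excluding it. The
second concerns the window between the two main theorems. The constant $2/5$ is not
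meant to be optimal. When $\theta_1>1/2$ and $r(n)\log n$ has a limit, a mean field
approximation of the reversal rates suggests that the critical value of this limit
is $1$, but we have no proof of nonuniqueness for any finite value.

\end{document}
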